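\documentclass{article}
\usepackage[a4paper,bottom=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbf F}
\newcommand{\K}{\mathbf K}
\newcommand{\E}{\mathbf E}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\TT}{\mathcal T}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Ieucl}{I_{\mathtt{eucl}}}
\newcommand{\Iherm}{I_{\mathtt{herm}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
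\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Nm}{Norm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\wdt}{wd}

\begin{document}
\title{Selfdual skew cyclic codes in every length and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta$ be an automorphism of order $r$ of a finite field $\K$. We parametrize and count the selfdual codes in $\K[X;\theta]/(X^{rk}\pm1)$ for all $r$, all $k$ and all characteristics. This determines the number of Euclidean selfdual skew constacyclic codes of any length over any finite field. It extends a theorem of Caruso and Drain, who counted the skew cyclic ones when the characteristic is odd and does not divide $k$. The proof arranges certain Hermitian lattices into trees that all obey one branching rule. We deduce polynomial time algorithms for sampling the codes uniformly and for running through them without repetition.
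\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Skew cyclic codes were introduced by Boucher, Geiselmann and Ulmer \cite{BGU07} as a noncommutative counterpart of cyclic codes. They are still described by one generator polynomial, but they are far more numerous, because factorization in an Ore polynomial ring is not unique. This article determines which of them are selfdual, and how many these are.

Let $\K$ be a finite field of characteristic $p$ and let $\theta$ be an automorphism of $\K$ of order $r$. Its fixed field is denoted by $\F$ and has $q$ elements. In the Ore ring $\K[X;\theta]$, where $X\kappa=\theta(\kappa)X$, the element $Y:=X^r$ is central. For $k\geq1$ and $\varepsilon=\pm1$, we put
$$\E:=\K[X;\theta]/(X^{rk}-\varepsilon).$$
A \emph{code} in $\E$ is a left ideal. It is called skew cyclic if $\varepsilon=1$ and skew negacyclic if $\varepsilon=-1$. Taking coefficients identifies $\E$ with $\K^{rk}$, and duality always refers to the standard bilinear form on this space.

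Boucher \cite{Bou15} determined when selfdual codes exist. For a prime field $\F$, they were counted by Boucher \cite{Bou16} when $r=2$, after earlier work with Ulmer over $\mathbb F_4$ \cite{BU14}, and by Batoul, Boucher and Boulanouar \cite{BBB20} when $k=1$. The last paper asks for a count and an enumeration for all parameters. (See also \cite{IMMBS17}, where some cases are compared with cyclic and quasi-cyclic codes.) The most general answer that we know of is due to Caruso and Drain \cite{CD24}. For $\varepsilon=1$ and $p\nmid k$ (separable case), they put the selfdual codes in bijection with families of vector subspaces, and they count and generate them when $p$ is odd. When $k$ is a power of $p$, they give an enumeration with repetitions and no counting formula. We remove all of these restrictions.

To state the results, let $e$ be the largest power of $p$ dividing $k$, and set
$$s:=\lfloor r/2\rfloor,\qquad t:=\lfloor (e-1)/2\rfloor .$$
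We have $Y^k-\varepsilon=(P_1\cdots P_n)^e$ with distinct monic irreducible $P_l\in\F[Y]$. As in \cite{CD24}, we write $\F_l:=\F[Y]/P_l$, $q_l:=\Card\F_l$, $\K_l:=\K\otimes_\F\F_l$, and $y_l$ for the class of $Y$ in $\F_l$. The condition $P_{\tau(l)}(1/y_l)=0$ defines an involution $\tau$ of the indices. Its set $I$ of fixed points (the \emph{palindromic} indices) splits into $\Ieucl$, where $y_l=\pm1$, and $\Iherm$, where $y_l\neq\pm1$. Its orbits of size two form a set $J$.

For $l\in I$, the $\F_l$-space $\K_l$ will carry a nondegenerate form, symmetric for $l\in\Ieucl$ and Hermitian for $l\in\Iherm$. When $y_l=1$, it is the form $\Tr_{\K/\F}(ab)$ on $\K$. Let $\mathcal S_l$ be the set of isotropic subspaces of $\K_l$. The \emph{width} of $S\in\mathcal S_l$ is
$$\wdt(S):=\begin{cases}\dim S-1&\text{if $y_l=1$ and $1\in S$,}\\ \dim S&\text{otherwise.}\end{cases}$$
We write $\mathcal H_l(d)$ for the set of $d\times d$ matrices over $\F_l$ that are symmetric (if $l\in\Ieucl$) or Hermitian (if $l\in\Iherm$).

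Inseparability is accounted for by the following objects. An \emph{echelon matrix} is a matrix with $r$ columns, in reduced row echelon form and without zero rows; it may have no rows at all. A \emph{tower} of height $j$ and base $d$ is a sequence $(A_1,\dots,A_j)$ of echelon matrices such that the pivots of $A_i$ lie in the first $d_{i-1}$ columns, where $d_0:=d$ and $d_i$ is the number of rows of $A_i$. Over a field $\Bbbk$ with $Q$ elements, these towers form a set $\TT_j(d;\Bbbk)$ of cardinality
\begin{equation}\label{eq:T}
T_j(d;Q)=\sum_{d=d_0\geq d_1\geq\dots\geq d_j\geq0}\ \prod_{i=1}^j\qbin{d_{i-1}}{d_i}{Q}\,Q^{d_i(r-d_{i-1})}.
\end{equation}

\begin{theorem}\label{thm:bij}
For all $q$, $r$, $k$ and $\varepsilon$, the selfdual codes in $\E$ are in explicit bijection with
$$\prod_{l\in I}W_l\ \times\prod_{\{l,\tau(l)\}\in J}\TT_e(r;\F_l),$$
where
$$W_l:=\begin{cases}
\{S\in\mathcal S_l:\ 2\dim S=r\}\times\TT_t(s;\F_l)&\text{if $e$ is odd,}\\[1ex]
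\displaystyle\bigsqcup_{S\in\mathcal S_l}\mathcal H_l(\dim S)\times\TT_t(\wdt(S);\F_l)&\text{if $e$ is even.}
\end{cases}$$
\end{theorem}

There is only one tower of height $0$, and $\TT_1(r;\F_l)$ lists the subspaces of $\K_l$. The case $e=\varepsilon=1$ is therefore \cite[Theorem~1.1]{CD24}. For the count, we put
$$\Iso_\beta(\nu,d;Q):=\qbin{\nu}{d}{Q}\prod_{i=\nu-d+1}^{\nu}\big(Q^{i+\beta}+1\big),$$
with the value $0$ when $d>\nu$.

\begin{theorem}\label{thm:count}
The number of selfdual codes in $\E$ is
$$\mathcal N=\prod_{l\in I}\Card W_l\ \times\prod_{\{l,\tau(l)\}\in J}T_e(r;q_l),$$
and $\Card W_l$ has the following value.
\begin{enumerate}
\item Let $e$ be odd. If $r$ is odd, then $\Card W_l=0$. If $r$ is even, then $\Card W_l=c_l\,T_t(s;q_l)$ with
$$c_l=\begin{cases}
\prod_{i=0}^{s-1}\big(q_l^{i+1/2}+1\big)&\text{if $l\in\Iherm$,}\\[.5ex]
\prod_{i=0}^{s-1}(q^i+1)&\text{if $l\in\Ieucl$, $p\neq2$ and $q^s\equiv-y_l\pmod4$,}\\[.5ex]
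0&\text{if $l\in\Ieucl$, $p\neq2$ and $q^s\equiv y_l\pmod4$,}\\[.5ex]
\prod_{i=1}^{s-1}(q^i+1)&\text{if $l\in\Ieucl$ and $p=2$.}
\end{cases}$$
In the congruences, $y_l$ is read as the integer $\pm1$.
\item Let $e$ be even, so that $p=2$. Then $\Card W_l=\sum_{d=0}^s c_{l,d}\,T_t(d;q_l)$ with
$$c_{l,d}=\begin{cases}
q_l^{d^2/2}\,\Iso_{1/2}(s,d;q_l)&\text{if $l\in\Iherm$ and $r$ is odd,}\\[.5ex]
q_l^{d^2/2}\,\Iso_{-1/2}(s,d;q_l)&\text{if $l\in\Iherm$ and $r$ is even,}\\[.5ex]
q^{d(d+1)/2}\,\Iso_0(s,d;q)&\text{if $l\in\Ieucl$ and $r$ is odd,}\\[.5ex]
(q+1)\,q^{d(d+3)/2}\,\Iso_0(s-1,d;q)&\text{if $l\in\Ieucl$ and $r$ is even.}
\end{cases}$$
\end{enumerate}
\end{theorem}

For $q=3$, $r=6$, $k=3$ and $\varepsilon=1$, the formula gives $2\,360\,960$, which is the number found by exhaustive computer enumeration in \cite[\S4.2]{CD24}. Arbitrary lengths and arbitrary constants reduce to the rings $\E$ (Proposition~\ref{prop:reduction}), so the two theorems cover all selfdual skew constacyclic codes over finite fields. The bijection is also efficient.

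\begin{theorem}\label{thm:algo}
There is a bijection from $\{1,\dots,\mathcal N\}$ to the set of selfdual codes in $\E$ that can be evaluated in deterministic time polynomial in $r$, $k$ and $\log q$, after a Las Vegas precomputation of expected polynomial time. In particular, these codes can be sampled uniformly, and listed without repetition, at polynomial cost per code.
\end{theorem}

The proof begins by lifting the evaluation isomorphism and the trace form of \cite[\S2]{CD24} to the completions of $\F[Y]$, which turns codes into lattices. We then build the lattices step by step with a form of Kneser's neighbour method \cite{Kne57}. The hardest case is $p=2$ and $y_l=1$, where the involution $Y\mapsto1/Y$ is wildly ramified. There the count depends on an invariant of the form that cannot be seen on $\K_l$; it is computed in Lemma~\ref{lem:key}.

Counting submodules is a classical subject, and we do not claim that every local factor is new on its own. The nonpalindromic factor goes back to Birkhoff \cite{Bir35}. Outside the wild case, the palindromic factors are degrees of Hecke operators, for which general formulas exist \cite{Mac71}. Related counts for modules with a pairing appear in \cite{SVP25,SV26}, and for codes over chain rings with the standard bilinear form in \cite{YS25}. Our proofs do not use these results. We do not treat Hermitian duality on $\K^{rk}$, and the algorithms have not been implemented.

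\paragraph{Organization of the paper.}
Section~\ref{sec:lattices} translates the problem into one about lattices. Section~\ref{sec:towers} encodes these lattices by towers and proves Theorem~\ref{thm:bij}. Theorems~\ref{thm:count} and~\ref{thm:algo} are proved in Section~\ref{sec:count}.

\paragraph{Conventions and notations.}
\begin{itemize}
\item Sesquilinear forms are linear in the first variable. A form on a free module is \emph{perfect} if its Gram matrix is invertible.
\item A subspace $S$ is \emph{isotropic} if $S\subset S^\perp$.
\item $A^\tr$ is the transpose of $A$, and $\qbin{\nu}{d}{Q}$ is the number of subspaces of dimension $d$ in $\mathbb F_Q^\nu$.
\item For a commutative $\F$-algebra $R$, we let $\theta$ act on $\K\otimes_\F R$ through $\K$. The maps $\Tr=\sum_{i<r}\theta^i$ and $\Nm=\prod_{i<r}\theta^i$ take values in $R$.
\end{itemize}

\section{From skew cyclic codes to lattices}\label{sec:lattices}

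\subsection{Skew constacyclic codes of arbitrary length}

Let $m\geq1$ and $\alpha\in\K^\times$. A $\K$-subspace of $\K^m$ is \emph{skew $\alpha$-constacyclic} if it is stable under
$$\Sigma:(c_0,\dots,c_{m-1})\mapsto\big(\alpha\theta(c_{m-1}),\theta(c_0),\dots,\theta(c_{m-2})\big).$$
For $m=rk$ and $\alpha=\varepsilon$, these subspaces are the codes in $\E$. The following standard reduction shows that no other case is needed. Its first part is in \cite{BU14}.

\begin{proposition}\label{prop:reduction}
If $\K^m$ contains a selfdual skew $\alpha$-constacyclic code, then $\alpha=\pm1$. For $\alpha=\pm1$, let $\K'\subset\K$ be the extension of $\F$ of degree $\gcd(m,r)$. Then $C\mapsto C\cap\K'^m$ is a bijection from the selfdual skew $\alpha$-constacyclic codes in $\K^m$ to those in $\K'^m$.
\end{proposition}

\begin{proof}
We have $\Sigma c\cdot\Sigma c=\theta(c\cdot c)+(\alpha^2-1)\theta(c_{m-1})^2$. If $\alpha^2\neq1$, the last coordinate therefore vanishes on any $\Sigma$-stable selfdual code $C$. Shifting gives $C=0$, a contradiction.

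If $\alpha=\pm1$, then $\Sigma^m$ acts as $\alpha\theta^m$ on each coordinate. A $\Sigma$-stable subspace $C$ is thus stable under $\mathrm{Gal}(\K/\K')=\langle\theta^m\rangle$. By Galois descent, $C=\K\otimes_{\K'}C'$ for a unique subspace $C'$ of $\K'^m$, namely $C\cap\K'^m$. Both $\Sigma$-stability and selfduality hold for $\K\otimes_{\K'}C'$ if and only if they hold for $C'$.
\end{proof}

\subsection{The evaluation isomorphism}

The Chinese remainder theorem gives $\E=\prod_l\E^{(l)}$ with $\E^{(l)}:=\K[X;\theta]/P_l(Y)^e$. Let $\OO_l$ be the $P_l$-adic completion of $\F[Y]$. It is a discrete valuation ring with residue field $\F_l$, and we let $\pi_l$ be a uniformizer. We put
$$\Lambda_l:=\K\otimes_\F\OO_l,\qquad R_l:=\OO_l/\pi_l^e\OO_l,\qquad V_l:=\Lambda_l/\pi_l^e\Lambda_l .$$
Thus $\Lambda_l$ is free of rank $r$ over $\OO_l$, and $\Lambda_l/\pi_l\Lambda_l=\K_l$.

\begin{lemma}\label{lem:x}
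There is $x_l\in\Lambda_l^\times$ with $\Nm(x_l)=Y$, and with $x_l\equiv1\pmod{\pi_l}$ if $y_l=1$.
\end{lemma}

\begin{proof}
As $\K_l$ is a product of finite fields, the norm $\K_l^\times\to\F_l^\times$ is onto. This gives a solution modulo $\pi_l$, which we take to be $1$ if $y_l=1$. For $j\geq1$ we have $\Nm(1+\pi_l^ja)\equiv1+\pi_l^j\Tr(a)\pmod{\pi_l^{j+1}}$, and the trace is onto. So every solution modulo $\pi_l^j$ lifts to a solution modulo $\pi_l^{j+1}$.
\end{proof}

\begin{proposition}\label{prop:eval}
Letting $\K$ act by multiplication and $X$ act by $x_l\theta$ defines an isomorphism of $R_l$-algebras $\mathcal E_l:\E^{(l)}\to\End_{R_l}(V_l)$.
\end{proposition}

\begin{proof}
The morphism is well defined and $R_l$-linear because $(x_l\theta)^r=\Nm(x_l)=Y$. Its image contains the multiplications by elements of $\K\otimes_\F R_l$, and hence contains $\theta$. By Artin's lemma, $\K$ and $\theta$ generate $\End_\F(\K)$, so $\mathcal E_l$ is onto. Both sides are free of rank $r^2$ over the finite ring $R_l$.
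\end{proof}

\subsection{Adjunction and Hermitian forms}\label{ssec:forms}

The rules $X^*=X^{-1}$ and $\kappa^*=\kappa$ for $\kappa\in\K$ define an involutive anti-automorphism of $\K[X^{\pm1};\theta]$. It descends to $\E$ because $\varepsilon^2=1$, and it maps $\E^{(l)}$ onto $\E^{(\tau(l))}$.

\begin{lemma}\label{lem:dual}
The dual of a code $C\subset\E$ is $\{g\in\E:\ fg^*=0\text{ for all }f\in C\}$.
\end{lemma}

\begin{proof}
The standard product of $f$ and $g$ is the constant coefficient of $fg^*$. If it vanishes for all $f\in C$, then replacing $f$ by $X^{-i}f$ shows that all the coefficients of $fg^*$ vanish.
\end{proof}

Let now $l\in I$. The substitution $Y\mapsto1/Y$ extends to an involution $\sigma$ of $\OO_l$, and then $\K$-linearly to $\Lambda_l$. We distinguish three cases and fix the uniformizer in each.
\begin{itemize}
\item \emph{Hermitian case}: $y_l\neq\pm1$. Then $\sigma$ is nontrivial on $\F_l$. The roots of $P_l$ come in pairs $\{y,1/y\}$, so $\pi_l:=Y^{-\deg P_l/2}P_l(Y)$ satisfies $\sigma(\pi_l)=\pi_l$.
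\item \emph{Tame case}: $y_l=\pm1$ and $p\neq2$. We take $\pi_l:=Y-Y^{-1}$, so that $\sigma(\pi_l)=-\pi_l$.
\item \emph{Wild case}: $y_l=1$ and $p=2$. We take $\pi_l:=Y+1$ and put $Z:=Y+Y^{-1}$. Then
\begin{equation}\label{eq:Z}
\pi_l+\sigma(\pi_l)=\pi_l\,\sigma(\pi_l)=Z,\qquad\sigma(\pi_l)\equiv\pi_l\pmod{\pi_l^2}.
\end{equation}
We have $\OO_l=\F[[Z]]\oplus\F[[Z]]\pi_l$. The fixed rings of $\sigma$ in $\OO_l$ and $\Lambda_l$ are $\F[[Z]]$ and $\K[[Z]]$.
\end{itemize}

\begin{lemma}\label{lem:zeta}
There is $\zeta_l\in\Lambda_l^\times$ with $\sigma(\zeta_l)=\zeta_l$ and $\theta(\zeta_l)=x_l\sigma(x_l)\zeta_l$, and with $\zeta_l\equiv1\pmod{\pi_l}$ if $y_l=1$.
\end{lemma}

\begin{proof}
The fixed ring $\OO_l^\sigma$ is a discrete valuation ring, and $A:=\Lambda_l^\sigma=\K\otimes_\F\OO_l^\sigma$. The unit $x_l\sigma(x_l)$ of $A$ has norm $Y\cdot Y^{-1}=1$. Hence the $\theta$-semilinear operator $\varphi:=(x_l\sigma(x_l))^{-1}\theta$ on $A$ satisfies $\varphi^r=\mathrm{id}$. By Galois descent, $\K\otimes_\F A^\varphi\to A$ is bijective. The $\OO_l^\sigma$-module $A^\varphi$ is free, being a submodule of $A$, and so it has rank one. A generator $\zeta_l$ of it generates $A$ as an ideal, so it is a unit. If $y_l=1$, the reduction of $\zeta_l$ is fixed by $\theta$. It thus lies in $\F^\times$, and we divide by it.
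\end{proof}

We equip $\Lambda_l$ with the form
$$h_l(a,b):=\Tr\big(\zeta_l\,a\,\sigma(b)\big).$$
It satisfies $h_l(b,a)=\sigma(h_l(a,b))$. It is perfect because $\zeta_l$ is a unit and $\K/\F$ is separable. Its reduction modulo $\pi_l$ is the form on $\K_l$ announced in the introduction.

Multiplication by $\kappa\in\K$ is selfadjoint for $h_l$, and
$$h_l\big(x_l\theta(a),x_l\theta(b)\big)=\Tr\big(\theta(\zeta_l\,a\,\sigma(b))\big)=h_l(a,b).$$
Since $\K$ and $X$ generate $\E^{(l)}$, the adjoint of $\mathcal E_l(f)$ on $V_l$ is $\mathcal E_l(f^*)$ for every $f\in\E^{(l)}$.

\subsection{Lattice duality}

A \emph{lattice} is a free $\OO_l$-submodule of rank $r$ of $\Lambda_l[1/\pi_l]$. For $l\in I$, its dual is $L^\#:=\{a:\ h_l(a,L)\subset\OO_l\}$. Duality is an involution that reverses inclusions, preserves lengths of quotients, and exchanges sums and intersections. For $j\geq0$, we consider the sets of lattices
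$$\VV_{l,j}:=\{L:\ \pi_l^j\Lambda_l\subset L\subset\Lambda_l\},\qquad
\LL_{l,j}:=\{L\subset\Lambda_l:\ L^\#=\pi_l^{-j}L\}\quad(l\in I).$$
As $\Lambda_l^\#=\Lambda_l$, we have $\LL_{l,j}\subset\VV_{l,j}$.

\begin{theorem}\label{thm:lattices}
The selfdual codes in $\E$ are in bijection with $\prod_{l\in I}\LL_{l,e}\times\prod_{\{l,\tau(l)\}\in J}\VV_{l,e}$. The lattice $L_l$ corresponds to the component
\begin{equation}\label{eq:code}
C_l=\{f\in\E^{(l)}:\ \mathcal E_l(f)\text{ vanishes on }L_l/\pi_l^e\Lambda_l\}.
\end{equation}
\end{theorem}

\begin{proof}
A left ideal of a matrix ring consists of the matrices whose rows lie in a given submodule. By the elementary divisor theorem, taking annihilators is a bijection between the submodules of $V_l$ and those of its dual. With Proposition~\ref{prop:eval}, this shows that \eqref{eq:code} is a bijection from $\VV_{l,e}$ to the set of left ideals of $\E^{(l)}$. Moreover, $U:=L_l/\pi_l^e\Lambda_l$ is the common kernel of the elements of $\mathcal E_l(C_l)$.

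Let $C=\prod_lC_l$ be a code. By Lemma~\ref{lem:dual}, the component of $C^\perp$ at $\tau(l)$ is
$$C_l^\perp:=\{g\in\E^{(\tau(l))}:\ C_l\,g^*=0\},$$
and $C_l^{\perp\perp}=C_l$. So, for a pair in $J$, selfduality leaves $C_l$ free and prescribes $C_{\tau(l)}=C_l^\perp$.

For $l\in I$, we have $g\in C_l^\perp$ if and only if the image of $\mathcal E_l(g^*)$ lies in $U=U^{\perp\perp}$. By adjunction, this says that $\mathcal E_l(g)$ vanishes on $U^\perp=\pi_l^eL_l^\#/\pi_l^e\Lambda_l$. Hence $C_l=C_l^\perp$ if and only if $L_l=\pi_l^eL_l^\#$.
\end{proof}

\section{From lattices to towers}\label{sec:towers}

We fix $l$ and drop it from the notation, writing $\Bbbk$ for $\F_l$ and $Q$ for $q_l$. For a lattice $M\subset\Lambda$, we put
$$\ol M:=M/\pi M,\qquad N_M:=(M\cap\pi\Lambda)/\pi M\subset\ol M.$$
The preimage in $M$ of a subspace $U\subset\ol M$ is denoted by $M_U$. The \emph{shadow} of a sublattice $L\subset M$ is its image $S$ in $\ol M$. Since $\pi M\subset\pi\Lambda$, we have
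\begin{equation}\label{eq:transverse}
S\cap N_M=0\iff L\cap\pi\Lambda\subset\pi M .
\end{equation}
When these conditions hold, $L\cap\pi\Lambda=L\cap\pi M$, and therefore
\begin{equation}\label{eq:quotient}
\ol L/N_L\simeq L/(L\cap\pi M)\simeq S.
\end{equation}

Several bijections below depend on bases, lifts, or origins of affine spaces. All of them are understood to be chosen by a fixed Gaussian elimination procedure.

\subsection{The nonpalindromic case}

The following proposition is a bijective form of Birkhoff's count \cite{Bir35}. Its proof is the model for the other cases.

\begin{proposition}\label{prop:nonpal}
For all $j\geq0$, the set $\VV_j$ is in explicit bijection with $\TT_j(r;\Bbbk)$.
\end{proposition}

\begin{proof}
We construct the bijection by induction, in such a way that the integer $d_j$ of the tower of $L$ equals $\dim\ol L/N_L$. For $j=0$, the only lattice is $\Lambda$, and $N_\Lambda=0$.

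To $L\in\VV_{j+1}$ we attach $M:=\pi^{-1}L\cap\Lambda\in\VV_j$. The lattices attached to a given $M$ are those with $\pi M\subset L\subset M$ and $L\cap\pi\Lambda\subset\pi M$. By \eqref{eq:transverse}, they correspond to the subspaces $S\subset\ol M$ with $S\cap N_M=0$. Take a basis of $\ol M$ whose last $r-d_j$ vectors span $N_M$. These subspaces are then the row spaces of the echelon matrices with pivots in the first $d_j$ columns. By \eqref{eq:quotient}, the number of rows is $\dim\ol L/N_L$.
\end{proof}

\subsection{The branching rule in the palindromic case}

Let $l\in I$. We say that $j\geq0$ is \emph{admissible} if we are in the Hermitian case, or in the tame case with $j$ odd, or in the wild case with $j$ even. For such $j$, we put
$$b_j:=\pi^{-j}h\quad\text{(Hermitian and tame cases)},\qquad b_j:=Z^{-j/2}h\quad\text{(wild case)}.$$
This form is perfect on each $M\in\LL_j$, so it induces a nondegenerate form on $\ol M$. It satisfies $b_j(v,u)=\eta\,\sigma(b_j(u,v))$, where the sign $\eta$ is given in the following table, together with a constant $\gamma$ used below.
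\begin{center}
\begin{tabular}{|l|c|l|c|}
\hline
case&$\eta$&form on $\ol M$&$\gamma$\\
\hline
Hermitian&$1$&Hermitian&$1/2$\\
tame&$-1$&alternating&$0$\\
wild&$1$&symmetric&$1$\\
\hline
\end{tabular}
\end{center}
In all three cases,
\begin{equation}\label{eq:eta}
\eta\,\sigma(\pi)\equiv\pi\pmod{\pi^2}.
\end{equation}
The dual of a lattice $L$ for $b_j$ is $L^\flat:=\pi^jL^\#$. For $M\in\LL_j$ and $U\subset\ol M$, we have
\begin{equation}\label{eq:flat}
M^\flat=M,\qquad(M_U)^\flat=\pi^{-1}M_{U^\perp}.
\end{equation}

In the wild case, the map $v\mapsto b_j(v,v)$ on $\ol M$ is additive, and so it is the square of a linear form. There is thus a unique \emph{characteristic vector} $w_M\in\ol M$ with $b_j(v,v)=b_j(v,w_M)^2$ for all $v\in\ol M$. We call $M$ \emph{odd} if $w_M\neq0$. In the other two cases, we put $w_M:=0$.

\begin{definition}
For $j$ admissible and $M\in\LL_j$, let $\ol M^\circ:=w_M^\perp$. The \emph{width} of $M$ is the dimension of $\ol M^\circ/(\ol M^\circ\cap N_M)$.
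\end{definition}

Note that $\ol M^\circ$ contains every isotropic subspace of $\ol M$. Our first lemma is the neighbour construction.

\begin{lemma}\label{lem:neighbour}
Let $j$ be admissible and $M\in\LL_j$.
\begin{enumerate}
\item[(a)] If $L\in\LL_{j+2}$ is contained in $M$, then its shadow $S$ is isotropic and $L\cap\pi M=\pi M_{S^\perp}$.
\item[(b)] Let $S\subset\ol M$ be isotropic of dimension $d$. The lattices $L\in\LL_{j+2}$ contained in $M$ with shadow $S$ are parametrized by an affine space over $\mathbb F_p$ with $Q^{\binom d2+\gamma d}$ elements. When $p=2$, its direction is $\mathcal H(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b=b_j$. A lattice $L\subset M$ lies in $\LL_{j+2}$ if and only if $L^\flat=\pi^{-2}L$.

(a) The shadow is isotropic because $b(L,L)\subset\pi^2\OO$. Dualizing $L+\pi M=M_S$ with \eqref{eq:flat} gives $\pi^{-2}L\cap\pi^{-1}M=\pi^{-1}M_{S^\perp}$.

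(b) Let $u_1,\dots,u_d\in M$ lift a basis of $S$. Choose $v_1,\dots,v_d\in M$ with $b(v_i,u_{i'})\equiv\delta_{ii'}\pmod\pi$; they form a basis of $M/M_{S^\perp}$. Since $S\subset S^\perp$, the lattices with shadow $S$ that meet $\pi M$ in $\pi M_{S^\perp}$ are exactly the
$$L_\Psi:=\pi M_{S^\perp}+\sum_i\OO z_i,\qquad z_i:=u_i+\pi\sum_{i'}\psi_{ii'}v_{i'}.$$
Here $\Psi=(\psi_{ii'})$ is a $d\times d$ matrix over $\Bbbk$, lifted arbitrarily to $\OO$, and distinct matrices give distinct lattices.

The module $M/L_\Psi$ has length $(r+d)-d=r$. So $L_\Psi^\flat/L_\Psi$ has length $2r$, as does $\pi^{-2}L_\Psi/L_\Psi$. Therefore $L_\Psi\in\LL_{j+2}$ if and only if $b(L_\Psi,L_\Psi)\subset\pi^2\OO$. As $b(\pi M_{S^\perp},M_S)\subset\pi^2\OO$, this amounts to $b(z_i,z_{i'})\equiv0\pmod{\pi^2}$ for all $i,i'$. By \eqref{eq:eta}, these congruences read
\begin{equation}\label{eq:Psi}
\Psi+\sigma(\Psi)^\tr=-G,\qquad G:=\big(\pi^{-1}b(u_i,u_{i'})\bmod\pi\big)_{i,i'},
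\end{equation}
and we have $\sigma(G)^\tr=G$.

The entries of $\Psi$ above the diagonal are free and determine those below it. A diagonal entry must solve $\psi+\sigma(\psi)=-G_{ii}$. This equation has $Q^{1/2}$ solutions in the Hermitian case and one in the tame case. In the wild case, $b(u_i,u_i)$ lies in $\F[[Z]]\cap\pi\OO\subset\pi^2\OO$. Thus $G_{ii}=0$, and all $Q$ values of $\psi$ are solutions. Finally, when $p=2$, the homogeneous version of \eqref{eq:Psi} defines $\mathcal H(d)$.
\end{proof}

Let $j\geq1$ be admissible. A \emph{child} of $M\in\LL_j$ is a lattice $L\in\LL_{j+2}$ contained in $M$ whose shadow meets $N_M$ trivially. This last condition is what prevents repetitions.

\begin{lemma}\label{lem:parent}
Every $L\in\LL_{j+2}$ is a child of exactly one element of $\LL_j$, namely $M_0:=(\pi^{-1}L\cap\Lambda)+\pi^j\Lambda$.
\end{lemma}

\begin{proof}
By the modular law,
$$M_0^\#=(\pi^{-j-1}L+\Lambda)\cap\pi^{-j}\Lambda=\pi^{-j}\big((\pi^{-1}L+\pi^j\Lambda)\cap\Lambda\big)=\pi^{-j}M_0,$$
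so $M_0\in\LL_j$. We have $L\subset M_0$ and $L\cap\pi\Lambda\subset\pi M_0$, so $L$ is a child of $M_0$ by \eqref{eq:transverse}. If $L$ is a child of $M$, then $M$ contains $\pi^{-1}L\cap\Lambda$ by \eqref{eq:transverse}, and it contains $\pi^j\Lambda$. Hence $M_0\subset M$, and dualizing gives $M\subset M_0$.
\end{proof}

We next describe the possible shadows of the children.

\begin{lemma}\label{lem:shadows}
Let $j\geq1$ be admissible and let $M\in\LL_j$ have width $D$. In the wild case, assume that $M$ is odd. Put $N:=N_M$ and $N^\circ:=N\cap\ol M^\circ$.
\begin{enumerate}
\item[(a)] We have $N^\perp\subset N^\circ$ and $w_M\in N$.
\item[(b)] Let $U\subset\ol M^\circ/N^\circ$ be a subspace of dimension $d$. Exactly $Q^{d(r-D)-\binom d2-\gamma d}$ isotropic subspaces of $\ol M$ project isomorphically onto $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:flat}, we have $M_{N^\perp}=\pi(M\cap\pi\Lambda)^\flat=\pi M+\pi^j\Lambda$. This lattice lies in $\pi\Lambda$ because $j\geq1$. So $N^\perp\subset N$. In particular $N^\perp$ is isotropic, whence $N^\perp\subset\ol M^\circ=w_M^\perp$. Taking orthogonals gives $w_M\in N$.

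(b) Let $u_1,\dots,u_d\in\ol M^\circ$ lift a basis of $U$. They are independent modulo $N$, so there are $v_1,\dots,v_d\in N^\perp$ with $b_j(v_i,u_{i'})=\delta_{ii'}$. Let $H$ be a complement in $N^\circ$ of the span of the $v_i$. Its dimension is $r-D-d$, except in the wild case, where $\ol M^\circ$ is a hyperplane and $\dim H=r-1-D-d$.

A subspace of $\ol M^\circ$ that projects isomorphically onto $U$ has a unique basis of the form
$$u_i+a_i+\sum_{i'}\phi_{ii'}v_{i'}\qquad(1\leq i\leq d),$$
with $a_i\in H$ and $\Phi=(\phi_{ii'})$ a matrix over $\Bbbk$. The $v_i$ are orthogonal to $N$, and hence to $H$ and to one another. The subspace is therefore isotropic if and only if
\begin{equation}\label{eq:Phi}
\Phi+\eta\,\sigma(\Phi)^\tr=-G',
\end{equation}
where $G'$ is the Gram matrix of the vectors $u_i+a_i$.

In the Hermitian case, $G'$ is Hermitian and \eqref{eq:Phi} has $Q^{d^2/2}$ solutions. In the tame and wild cases, the form is alternating on $\ol M^\circ$. Then $G'$ is alternating, \eqref{eq:Phi} reads $\Phi-\Phi^\tr=-G'$, and there are $Q^{d(d+1)/2}$ solutions. Multiplying by the $Q^{d\dim H}$ choices of the $a_i$ gives the stated number in each case.
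\end{proof}

The terms that depend on the case cancel between Lemmas~\ref{lem:neighbour} and~\ref{lem:shadows}. What remains is the rule already met in the nonpalindromic case.

\begin{proposition}\label{prop:branching}
Let $j\geq1$ be admissible and let $M\in\LL_j$ have width $D$. In the wild case, assume that $M$ is odd. Then the children of $M$ are in explicit bijection with the echelon matrices whose pivots lie in the first $D$ columns. The child attached to a matrix with $d$ rows has width $d$, and it is odd in the wild case.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:neighbour} and~\ref{lem:shadows}, a child is uniquely specified by the following successive choices: a subspace $U$, of some dimension $d$, of the $D$-dimensional space $\ol M^\circ/N^\circ$; a tuple $(a_i)\in H^d$; a solution $\Phi$ of \eqref{eq:Phi}; and a solution $\Psi$ of \eqref{eq:Psi}. The last three choices range over affine spaces over $\mathbb F_p$. For fixed $d$, their cardinalities do not depend on the earlier choices, and their product is $Q^{d(r-D)}$.

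An echelon matrix with $d$ rows and pivots in the first $D$ columns has the form $(A'\,|\,A'')$. Here $A'$ is the reduced echelon basis of a subspace of $\Bbbk^D$, and $A''$ is an arbitrary $d\times(r-D)$ matrix. We let $A'$ specify $U$, and we let the $\mathbb F_p$-coordinates of $A''$ specify the other three choices. This is the required bijection.

Let $L$ be the resulting child and $S$ its shadow. By \eqref{eq:quotient}, $\dim\ol L/N_L=d$, which settles the Hermitian and tame cases. In the wild case, $w_M$ is a nonzero vector of $N_M$ by Lemma~\ref{lem:shadows}(a). Hence $w_M\notin S$, that is, $S^\perp\not\subset\ol M^\circ$. So $b_j(a,a)$ is a unit for some $a\in M_{S^\perp}$. By Lemma~\ref{lem:neighbour}(a), $\pi a$ lies in $L\cap\pi\Lambda$, and \eqref{eq:Z} gives
\begin{equation}\label{eq:rescale}
b_{j+2}(\pi a,\pi a)=b_j(a,a).
\end{equation}
Thus $N_L\not\subset\ol L^\circ$. It follows that $L$ is odd and that $\ol L=\ol L^\circ+N_L$, so $L$ has width $d$.
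\end{proof}

\subsection{The roots of the trees}

Taking parents repeatedly leads to $\LL_1$ or to $\LL_2$. The second possibility occurs only for $p=2$, and in the wild case we must check that all the lattices of $\LL_2$ are odd. This depends on the length of a characteristic vector, an invariant analogous to that of van der Blij for integral lattices \cite{vdB59}.

\begin{lemma}\label{lem:key}
In the wild case with $r$ even, $Z^{-1}h(a,a)$ is a unit of $\OO$ for every $a\in1+\pi\Lambda$.
\end{lemma}

\begin{proof}
Write $a=1+\pi(a_0+a_1\pi)$ with $a_0,a_1\in\K[[Z]]$, and let $c\in\K$ be the constant term of $a_0$. By \eqref{eq:Z},
\begin{equation}\label{eq:norm}
a\,\sigma(a)=1+a_0Z+a_1Z^2+Z(a_0^2+a_0a_1Z+a_1^2Z)\equiv1+(c+c^2)Z\pmod{Z^2}.
\end{equation}
Define $\omega,z\in\K$ by $x\equiv1+\omega\pi\pmod{\pi^2}$ and $\zeta\equiv1+zZ\pmod{Z^2}$. We expand the relations $\Nm(x)=1+\pi$ and $\theta(\zeta)=x\sigma(x)\zeta$, applying \eqref{eq:norm} to $x$. This yields
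$$\Tr_{\K/\F}(\omega)=1,\qquad\theta(z)+z=\omega+\omega^2 .$$
Since $r$ is even, $\Tr_{\K/\F}(1)=0$, and therefore
$$h(a,a)\equiv Z\cdot\Tr_{\K/\F}(z+c+c^2)\pmod{Z^2}.$$

Suppose that $\Tr_{\K/\F}(z+c+c^2)=0$. Taking the trace down to $\mathbb F_2$ gives $\Tr_{\K/\mathbb F_2}(z)=0$, so $z=u+u^2$ for some $u\in\K$. Then $\lambda:=\omega+u+\theta(u)$ satisfies $\lambda+\lambda^2=0$, that is, $\lambda\in\mathbb F_2$. Hence $\Tr_{\K/\F}(\omega)=r\lambda=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:roots}
\leavevmode
\begin{enumerate}
\item[(a)] The set $\LL_1$ is in bijection with $\{S\in\mathcal S:\ 2\dim S=r\}$. In the Hermitian and tame cases, its elements have width $r/2$.
\item[(b)] If $p=2$, the set $\LL_2$ is in explicit bijection with $\bigsqcup_{S\in\mathcal S}\mathcal H(\dim S)$. A lattice lying over $S$ has width $\wdt(S)$, and it is odd in the wild case.
\end{enumerate}
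\end{proposition}

\begin{proof}
We take shadows in $\Lambda\in\LL_0$. Since $N_\Lambda=0$, \eqref{eq:quotient} gives $\ol L/N_L\simeq S$ for every $L\subset\Lambda$ with shadow $S$.

(a) Every element of $\LL_1$ has the form $\Lambda_S$, and $(\Lambda_S)^\#=\pi^{-1}\Lambda_{S^\perp}$. The condition on $S$ is thus $S=S^\perp$. The width is $\dim\ol L/N_L=\dim S$.

(b) The bijection is Lemma~\ref{lem:neighbour} with $j=0$. In the Hermitian case, the width is again $\dim S$. In the wild case, $w_\Lambda=1$ because $\Tr_{\K/\F}(v^2)=\Tr_{\K/\F}(v)^2$. The space $N_L$ is the image of $\pi\Lambda_{S^\perp}$ in $\ol L$. By \eqref{eq:rescale}, which holds for $j=0$ and every $a$, we get
$$N_L\subset\ol L^\circ\iff S^\perp\subset1^\perp\iff1\in S.$$
If $1\notin S$, then $L$ is odd and $\ol L=\ol L^\circ+N_L$, so the width is $\dim S$. If $1\in S$, then $\Tr_{\K/\F}(1)=0$, so $r$ is even. As $L$ meets $1+\pi\Lambda$, Lemma~\ref{lem:key} shows that $L$ is odd. Then $\ol L^\circ$ is a hyperplane containing $N_L$, and the width is $\dim S-1$.
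\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
By Theorem~\ref{thm:lattices} and Proposition~\ref{prop:nonpal}, it remains to identify $\LL_{l,e}$ with $W_l$ for $l\in I$. Write $e=e_0+2t$ with $e_0\in\{1,2\}$. If $t=0$, Proposition~\ref{prop:roots} does this.

If $t\geq1$, the integers $e_0,e_0+2,\dots,e$ are admissible, because $e$ is a power of $p$. By Lemma~\ref{lem:parent}, each element of $\LL_e$ is the last term of a unique sequence $L_0,\dots,L_t$ in which $L_0\in\LL_{e_0}$ and $L_i$ is a child of $L_{i-1}$. Proposition~\ref{prop:roots} describes $L_0$ and its width $d_0$. We then apply Proposition~\ref{prop:branching} $t$ times; in the wild case, oddness holds for $L_0$ and passes to children. This identifies the sequences starting at $L_0$ with the towers of height $t$ and base $d_0$.
\end{proof}

\section{Counting and generating selfdual codes}\label{sec:count}

\subsection{Existence criterion}

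We use the following classical facts. The formulas can be found in \cite[Lemma~9.4.1]{BCN89}.

\begin{theorem}\label{thm:polar}
Let $V$ be a space with a nondegenerate form over a field with $Q$ elements. The number of its isotropic subspaces of dimension $d$ is $\Iso_\beta(\nu,d;Q)$ in each of these cases:
\begin{itemize}
\item $V$ is alternating of dimension $2\nu$, and $\beta=0$;
\item $V$ is Hermitian of dimension $2\nu$, and $\beta=-1/2$;
\item $V$ is Hermitian of dimension $2\nu+1$, and $\beta=1/2$;
\item $Q$ is odd, $V$ is symmetric of dimension $2\nu$, $(-1)^\nu\det V$ is a square, and $\beta=-1$.
\end{itemize}
In the last case, if $(-1)^\nu\det V$ is instead a nonsquare, there is no isotropic subspace of dimension $\nu$.
\end{theorem}

When $\theta$ is the Frobenius, the determinant needed in the tame case is computed in \cite[\S3.1]{CD24}. Here is an argument for any $\theta$.

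\begin{lemma}\label{lem:disc}
In the tame case with $r=2s$, the space $\K_l=\K$ has an isotropic subspace of dimension $s$ if and only if $q^s\equiv-y_l\pmod4$.
\end{lemma}

\begin{proof}
Let $x,\zeta\in\K$ be the reductions of $x_l,\zeta_l$, so that $\Nm(x)=y_l$ and $\theta(\zeta)=x^2\zeta$. In a basis $(\kappa_{i'})$ of $\K$, the form has determinant $\Nm(\zeta)\Delta^2$, where $\Delta:=\det(\theta^i(\kappa_{i'}))$. Since $r$ is even, $\theta(\Delta)=-\Delta$, so $\Delta^2$ is a nonsquare in $\F$.

If $y_l=1$, then $\zeta=1$ and the determinant is a nonsquare. If $y_l=-1$, then $\zeta$ is a nonsquare in $\K$: an equality $\zeta=\xi^2$ would give $x=\pm\theta(\xi)/\xi$ and $\Nm(x)=1$. So $\Nm(\zeta)$ is a nonsquare in $\F$, and the determinant is a square. We conclude by Theorem~\ref{thm:polar}, since $(-1)^s$ is a square in $\F$ exactly when $q^s\equiv1\pmod4$.
\end{proof}

In the wild case, the isotropic subspaces of $\K$ lie in the hyperplane $1^\perp$, on which the form is alternating. If $r=2s+1$, then $1\notin1^\perp$, and $1^\perp$ is nondegenerate of dimension $2s$. If $r=2s$, the radical of $1^\perp$ is $\F\cdot1$, and $1^\perp/\F$ is nondegenerate of dimension $2s-2$. In that case, a subspace $S=S^\perp$ contains $1$, and such subspaces correspond to the isotropic subspaces of dimension $s-1$ of $1^\perp/\F$.

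Combining these facts with Theorem~\ref{thm:bij}, we recover the existence criterion for $\E$, known from \cite{Bou15}.

\begin{corollary}
If $p=2$, then $\E$ contains a selfdual code if and only if $rk$ is even. If $p\neq2$, it contains one if and only if either $I$ is empty, or $r$ is even and $q^s\equiv-y_l\pmod4$ for all $l\in\Ieucl$.
\end{corollary}

\subsection{Counting selfdual codes}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Theorem~\ref{thm:bij} and \eqref{eq:T}, we only need to compute $\Card W_l$.

For $e$ odd and $r=2s$, the factor $c_l$ is the number of isotropic subspaces of dimension $s$ in $\K_l$. It equals $\Iso_{-1/2}(s,s;q_l)$ in the Hermitian case. In the tame case it is $\Iso_{-1}(s,s;q)$ or $0$, according to Lemma~\ref{lem:disc}. In the wild case it is $\Iso_0(s-1,s-1;q)$, by the description above.

For $e$ even, $c_{l,d}$ is the sum of $\Card\mathcal H_l(\dim S)$ over the $S\in\mathcal S_l$ of width $d$. There are $q_l^{d^2/2}$ Hermitian matrices and $q^{d(d+1)/2}$ symmetric matrices of size $d$. In the Hermitian case, and in the wild case with $r$ odd, the width of $S$ is its dimension, and Theorem~\ref{thm:polar} gives the result.

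In the wild case with $r$ even, $\wdt(S)$ is the dimension of the image of $S$ in $1^\perp/\F$. An isotropic subspace of dimension $d$ of this quotient is the image of one isotropic subspace of dimension $d+1$ and of $q^d$ isotropic subspaces of dimension $d$. Its contribution is
$$q^{(d+1)(d+2)/2}+q^d\,q^{d(d+1)/2}=(q+1)\,q^{d(d+3)/2},$$
and there are $\Iso_0(s-1,d;q)$ such subspaces.
\end{proof}

\begin{example}
Take $q=3$, $r=6$, $k=3$ and $\varepsilon=1$. The only factor is $Y-1$, with $s=3$ and $t=1$. We get
$$\mathcal N=2\cdot4\cdot10\cdot\sum_{d=0}^3\qbin3d3\,27^d=80\,(1+351+9477+19683)=2\,360\,960.$$
\end{example}

\begin{example}
Let $p=2$ and let $k\geq2$ be a power of $2$. For $r=1,2,3,4$, the number of selfdual skew cyclic codes of length $rk$ is respectively
$$1,\qquad q+1,\qquad\frac{q^{k+1}-1}{q-1},\qquad(q+1)\left(1+q^2(q+1)\,\frac{q^{3k/2}-1}{q^3-1}\right).$$
For $q=r=2$, this is the rigidity found by Boucher and Ulmer \cite{BU14}: there are only three codes over $\mathbb F_4$, however large $k$ is. The count stays bounded for every even $q$ when $r=2$. It is unbounded for every $r\geq3$, since then $c_{l,1}>0$ and $T_t(1;q)\geq q^{t(r-1)}$.
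\end{example}

\subsection{Random generation and enumeration}

We use the recursive method of unranking \cite{NW78}. To find the element of given rank in a cartesian product, one performs a Euclidean division. To find it in a disjoint union, one subtracts the cardinalities of the parts in turn. An affine space over $\mathbb F_p$ is handled by writing the rank in base $p$.

\begin{lemma}\label{lem:unrank}
The following sets can be unranked in time polynomial in $r$, $j$ and $\log Q$:
\begin{enumerate}
\item[(a)] the set $\TT_j(d;\Bbbk)$;
\item[(b)] the set of isotropic subspaces of dimension $d$ of a space $(V,b)$ of dimension at most $r$ as in Theorem~\ref{thm:polar}, given as an orthogonal sum of hyperbolic planes and an anisotropic space.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Sort the reduced echelon bases of the $d'$-dimensional subspaces of $\Bbbk^d$ according to whether the last column holds a pivot, and sort the towers according to their first matrix. This realizes bijectively the recursions
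$$\qbin{d}{d'}{Q}=\qbin{d-1}{d'-1}{Q}+Q^{d'}\qbin{d-1}{d'}{Q},\qquad
T_j(d;Q)=\sum_{d'=0}^d\qbin{d}{d'}{Q}Q^{d'(r-d)}\,T_{j-1}(d';Q).$$
They involve polynomially many integers of polynomial size, which we tabulate.

(b) If $d=0$ or $V$ is anisotropic, there is nothing to do. Otherwise, let $(u,v)$ be the first hyperbolic pair, with $b(u,v)=1$, and let $V'$ be its orthogonal. An isotropic subspace $S$ of dimension $d$ is of exactly one of three kinds.
\begin{itemize}
\item If $u\in S$, then $S=\Bbbk u\oplus S'$, with $S'\subset V'$ isotropic of dimension $d-1$.
\item If $u\notin S$ and $S\subset u^\perp$, then $S$ is the graph of a linear map $S'\to\Bbbk u$, with $S'\subset V'$ isotropic of dimension $d$.
\item If $S\not\subset u^\perp$, then $S\cap u^\perp$ projects isomorphically onto an isotropic $S'\subset V'$ of dimension $d-1$. The space $S$ contains a unique vector $z=v+a+cu$ with $a$ in a fixed complement of $S'$ in $V'$. It is spanned by $z$ and the vectors $a'-b(a',a)u$ for $a'\in S'$. Here $a$ is arbitrary, and $c$ is any solution of $b(z,z)=0$. This equation is $\mathbb F_p$-affine in $c$, and it has $Q$, $Q^{1/2}$ or $1$ solutions according as $b$ is alternating, Hermitian or symmetric.
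\end{itemize}
Each kind is thus described by an isotropic subspace of $V'$ together with points of affine spaces of known sizes. All the cardinalities follow from Theorem~\ref{thm:polar}, and one recursive call on $V'$ is enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
\emph{Precomputation.} We factor $Y^k-\varepsilon$ by a standard Las Vegas algorithm and compute $\mathcal N$; we may assume $\mathcal N>0$. To solve $\Nm(x)=y_l$ in $\K_l$, we draw random units $u$ until $y_l/\Nm(u)$ is an $r$-th power $\lambda^r$ in $\F_l$, and we take $x=\lambda u$. Each draw succeeds with probability at least $1/r$. The proof of Lemma~\ref{lem:x} then gives $x_l$ modulo $\pi_l^e$.

In the notation of Lemma~\ref{lem:zeta}, the map $\sum_{i<r}\varphi^i$ sends $A$ onto $A^\varphi$. It therefore sends some element of a basis of $\K/\F$ to a generator, and this gives $\zeta_l$ modulo $\pi_l^e$.

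Finally, we decompose into hyperbolic planes the spaces $\K_l$ for $l\in I$, replacing $\K_l$ by $1^\perp$ or $1^\perp/\F$ in the wild case. For alternating forms, this is linear algebra. For the symmetric forms of the tame case, it is done by \cite[Algorithm~3]{CD24} in expected polynomial time. For Hermitian forms, finding an isotropic vector in a diagonalized plane is a norm equation in a quadratic extension, which we solve as above.

\emph{Evaluation.} Given a rank in $\{1,\dots,\mathcal N\}$, we proceed in three steps.
\begin{enumerate}
\item Compute the element of that rank in the product of Theorem~\ref{thm:bij}. For this, use Lemma~\ref{lem:unrank} and the decomposition of $\mathcal S_l$ in the proof of Theorem~\ref{thm:count}.
\item Convert each component into a lattice $L_l$, by Proposition~\ref{prop:nonpal} for the pairs in $J$, and by Propositions~\ref{prop:roots} and~\ref{prop:branching} for $l\in I$.
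\item Compute $C_l$ by \eqref{eq:code}, put $C_{\tau(l)}:=C_l^\perp$ for the pairs in $J$, and return $\prod_lC_l$.
\end{enumerate}
All the lattices in step~2 lie between $\pi_l^e\Lambda_l$ and $\Lambda_l$, and passing from $\LL_j$ to $\LL_{j+2}$ only uses $h_l$ modulo $\pi_l^{j+2}$, where $j+2\leq e$. So this step takes place inside the finite modules $V_l$. Steps~2 and~3 thus consist of polynomially many linear systems over $\mathbb F_p$, each of size polynomial in $r$, $k$ and $\log q$.

A uniformly random rank gives a uniformly random selfdual code, and running through the ranks gives each code exactly once.
\end{proof}

\end{document}
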